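\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\jxi}{\langle\xi\rangle}

\title{A Short Proof of Unique Determination\\
of the Lam\'e Parameters in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

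\begin{document}
\maketitle

\begin{abstract}
We give a short proof that two smooth, strongly convex isotropic elastic
media in a bounded smooth domain of $\R^3$ coincide if they have the same
Dirichlet-to-Neumann map. Consider the map sending a solution in the first
medium to the solution in the second with the same boundary data. A
Carleman estimate bounds this map in every linear exponential weight, up
to a polynomial factor. We show by a partition of unity that such bounds
force it to be a differential operator. Its principal symbol then shows
that it has order zero, and its action on constant displacements leads to
the conclusion that it is the identity. The proof uses only textbook
elliptic theory. It needs no complex geometrical optics solutions,
transport frames, holomorphic vector bundles, or determination of boundary
derivatives.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

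\section{Introduction}

\subsection{The elastic model and the boundary data}

Throughout, $\Omega$ is a bounded connected open subset of $\R^3$ with
$C^\infty$ boundary and outward unit normal $\nu$. An isotropic elastic
medium in $\Omega$ is described by its Lam\'e parameters
$\lambda,\mu\in C^\infty(\overline\Omega;\R)$. For a displacement $u$, put
\[
 \eps(u)=\tfrac12\bigl(\nabla u+(\nabla u)^T\bigr),\qquad
 \sigma(u)=\lambda(\Div u)I+2\mu\,\eps(u),\qquad Lu=\Div\sigma(u).
\]
The pair $(\lambda,\mu)$ is called strongly convex if
\begin{equation}\label{eq:convex}
 \mu>0\quad\text{and}\quad 3\lambda+2\mu>0
 \qquad\text{on }\overline\Omega .
\end{equation}
Each $f\in H^{1/2}(\partial\Omega;\R^3)$ is then the trace of exactly one
$H^1$ solution $u$ of $Lu=0$. The Dirichlet-to-Neumann (DN) map records the
traction of this solution:
\[
 \Lambda_{\lambda,\mu}f=\sigma(u)\nu\in H^{-1/2}(\partial\Omega;\R^3).
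\]
The inverse problem asks whether $\Lambda_{\lambda,\mu}$ determines
$\lambda$ and $\mu$.

\subsection{Existing results}

The scalar model for this question is Calder\'on's problem \cite{Cal}. For
smooth conductivities in dimension at least three it was solved by
Sylvester and Uhlmann \cite{SU} with complex geometrical optics (CGO)
solutions. In elasticity, Nakamura and Uhlmann recovered the boundary
Taylor series of both parameters \cite{NU95}. Interior uniqueness in three
dimensions was obtained for small $\nabla\mu$ in \cite{NU94}, as corrected
in its erratum, and by Eskin and Ralston \cite{ER}. Imanuvilov and Yamamoto
\cite{IY} settled the planar problem without smallness.

The general three-dimensional theorem was proved in 2026 by OpenAI
\cite{OAI} and by Diao and Durdiev \cite{DD}. The two proofs share a plan.
Boundary determination to all orders gives a common extension of the
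media. For each complex null direction, an invertible frame of a
rank-three transport system is realized by elastic CGO solutions. The
transport systems of the two media are then intertwined, by weak limits in
\cite{OAI} and by matrix moments and a Cauchy--Plemelj factorization in
\cite{DD}. Following Eskin \cite{Esk} and Ceki\'c \cite{Cek}, the
intertwiner is shown to be holomorphic in the direction, so that the
structure of a vector bundle over $\mathbb{CP}^1$ restricts its form. An
overdetermined equation for the Hessian of $\log(\mu_1/\mu_2)$ finishes
the argument.

Diao, Dong, Durdiev and Zhou \cite{DDDZ} have since treated rough
coefficients at a fixed frequency. Lin, Lin, Liu and Nakamura \cite{LLLN}
obtained a reconstruction procedure, together with a further uniqueness
proof based on mixed pressure--shear moments. These works also rest on
elastic CGO solutions and on holomorphic dependence on the null direction.

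\paragraph*{Relation to earlier methods.}
Our closest antecedent is \cite{OAI}. We take from it the idea of
transferring physical solutions between the media and estimating them by a
Carleman inequality for the pair $(u,\Div u)$. The spaces $E_\theta$ below,
and a uniqueness argument for transport equations on them, also appear
there. The system for $(u,\Div u)$ goes back to Weck \cite{Weck}.

In the scalar anisotropic problem, a transfer of solutions is localized in
\cite{OAIan} by continuing a mixed Green kernel to shrinking spheres. That
paper also exploits the fact that the transfer preserves constants. We
localize by a different argument, Theorem~\ref{thm:local}, which is the
main new step and which we have not found in the literature. It is a
variable-coefficient relative of the Paley--Wiener--Schwartz theorem and of
the fundamental principle of Ehrenpreis \cite{Ehr}.

Three auxiliary lemmas are proved here by known methods.
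Lemma~\ref{lem:carleman} is a Carleman estimate with boundary terms, as in
\cite{BU}, with the weight convexified as in \cite{KSU,DKSU}.
Lemma~\ref{lem:jets} follows the duality argument of Malgrange \cite{Mal},
which is used for second jets in \cite{OAIan}. Lemma~\ref{lem:mu}
concentrates energy at a boundary point, in the manner of \cite{KV,Ale}.

\subsection{Main theorem and key ideas}

We prove the theorem of \cite{OAI,DD} in its full generality.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded $C^\infty$ domain, with boundary not
necessarily connected. Suppose that two pairs
$(\lambda_j,\mu_j)\in C^\infty(\overline\Omega;\R^2)$, $j=1,2$, satisfy
\eqref{eq:convex} and that
$\Lambda_{\lambda_1,\mu_1}=\Lambda_{\lambda_2,\mu_2}$. Then
$\lambda_1=\lambda_2$ and $\mu_1=\mu_2$ in $\Omega$.
\end{theorem}

\begin{remark}
For a solution $u$ in the first medium, let $Tu$ be the solution in the
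second medium with the same boundary values. The tractions agree as well,
so a Carleman estimate bounds $e^{\xi\cdot x}Tu$ by $e^{\xi\cdot x}u$ for
all $\xi\in\R^3$, with a loss polynomial in $|\xi|$.

Hence, for each $\xi$, the functional $u\mapsto Tu(x_0)$ is represented by
a density that is exponentially small in the half-space
$\xi\cdot(x-x_0)<0$. Two such densities differ by $L_1V$ with $V$
compactly supported. By the same Carleman estimate, $V$ is exponentially
small on the intersection of the two half-spaces. Patching six half-spaces
together shows that $Tu(x_0)$ depends only on finitely many derivatives of
$u$ at $x_0$. Any polynomial loss is acceptable here, so no estimate has to
be sharp.
\end{remark}

\begin{remark}
A differential operator can be tested on Taylor polynomials, and these
replace the CGO solutions. Its symbol is a polynomial, so holomorphic
dependence on the direction requires no proof. Finally, $T$ fixes constant
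displacements. For an operator of order zero this fact replaces both the
bundle argument and the Hessian equation.
\end{remark}

\subsection{Organization of the proof and notation}

Section~\ref{sec:reduction} derives the system for $(u,\Div u)$ and states
its Carleman estimate. Section~\ref{sec:local} concerns a single medium and
contains the locality theorem. Section~\ref{sec:transfer} shows that $T$ is
a differential operator, and Section~\ref{sec:rigidity} that it is the
identity. The parameters are recovered in Section~\ref{sec:proof}. Two
short appendices prove the Carleman estimate and the equality
$\mu_1=\mu_2$ on $\partial\Omega$.

Fields are complex valued, and the DN maps are extended complex linearly.
The dot product and the pairing $\langle g,u\rangle=\int g\cdot u\,dx$ are
bilinear; $L$ is formally symmetric for this pairing. A \emph{null vector}
is a nonzero $\theta\in\C^3$ with $\theta\cdot\theta=0$. The null vectors
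span $\C^3$. We write $a=(a',a_4)\in\C^3\times\C$ and
$\jxi=(1+|\xi|^2)^{1/2}$, and we denote by
$j^k_xu=(\partial^\alpha u(x))_{|\alpha|\le k}$ the $k$-jet of $u$ at $x$.
Constants $C$ and integer exponents $N$ may grow from line to line, but
never depend on $\xi$. The principal symbol of $L$,
\[
 L^0(x,\xi)=\mu|\xi|^2I+(\lambda+\mu)\,\xi\xi^T,
\]
is invertible for real $\xi\ne0$, because \eqref{eq:convex} gives
$\lambda+2\mu>0$.

We use the following standard facts; see \cite{McL,Tay} for the first two.
In them, $L$ has smooth strongly convex coefficients.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} On a bounded smooth domain $D$, the problem $Lu=f$,
$u|_{\partial D}=g$, with smooth data, has a unique solution in
$C^\infty(\overline D)$. It depends continuously on the data in the
$C^\infty$ topologies.
\item\label{E2} Let $s\in\mathbb Z$. A distribution $v$ with
$Lv\in H^{s-1}_{\rm loc}$ belongs to $H^{s+1}_{\rm loc}$, and for balls
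$B'\Subset B''$,
\[
 \|v\|_{H^{s+1}(B')}\le
 C\bigl(\|Lv\|_{H^{s-1}(B'')}+\|v\|_{H^s(B'')}\bigr).
\]
\item\label{E3} For $v\in C^2(\overline\Omega)$ one has
$\sup_\Omega|v|\le\sup_{\partial\Omega}|v|+C\|\Delta v\|_{L^2(\Omega)}$.
This follows from Green's representation formula, since the Green function
lies between $0$ and $(4\pi|x-y|)^{-1}$.
\end{enumerate}

\section{Reduction to a Laplace-type system}\label{sec:reduction}

\subsection{The displacement and its divergence}

For a smooth strongly convex pair, set
\[
 \gamma=\frac{\lambda+\mu}{\mu},\qquad \beta=\nabla\log\mu,\qquad
 Ju=(u,\Div u).
\]
For a null vector $\theta$, set
$E_\theta=\{a\in\C^4:\theta\cdot a'=0\}$.

\begin{proposition}\label{prop:reduction}
There are a first-order operator $Q$ and a $4\times4$ system
\[
 P=\Delta I_4+A(x,\partial)+W(x),
\]
with smooth real coefficients and $A(x,\xi)$ linear in $\xi$, such that
$PJ=QL$ and
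\begin{equation}\label{eq:A}
 \bigl(A(x,\theta)a\bigr)'
 =\gamma a_4\theta+(\theta\cdot\beta)a'+(a'\cdot\beta)\theta .
\end{equation}
In particular, $A(x,\theta)E_\theta\subset E_\theta$ for every null vector
$\theta$.
\end{proposition}

\begin{proof}
For a vector field $u$ and a scalar $d$, define the first-order expressions
\begin{align*}
 F(u,d)&=\gamma\nabla d+2\eps(u)\beta+\mu^{-1}d\,\nabla\lambda,\\
 H(u,d)&=(\nabla\gamma+\beta)\cdot\nabla d+2\eps(u):\nabla\beta
          +\Div(\mu^{-1}d\,\nabla\lambda).
\end{align*}
If $d=\Div u$, then $\Div(2\eps(u))=\Delta u+\nabla d$. Therefore
$f=\mu^{-1}Lu$ satisfies
\begin{equation}\label{eq:expand}
 f=\Delta u+F,\qquad \Div f=(1+\gamma)\Delta d+\beta\cdot\Delta u+H .
\end{equation}
Since $1+\gamma>0$, we may put
\[
 P(u,d)=\Bigl(\Delta u+F,\ \Delta d+\frac{H-\beta\cdot F}{1+\gamma}\Bigr),
 \qquad\text{and then}\qquad
 PJu=\Bigl(f,\ \frac{\Div f-\beta\cdot f}{1+\gamma}\Bigr).
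\]
The last expression defines $Q$. Formula \eqref{eq:A} is the principal
symbol of $F$. Its dot product with a null vector $\theta$ is
$(\theta\cdot\beta)(\theta\cdot a')$, which vanishes on $E_\theta$.
\end{proof}

\subsection{Estimates with linear weights}

The next estimate is proved by integration by parts in
Appendix~\ref{app:carleman}.

\begin{lemma}\label{lem:carleman}
Let $D$ be a bounded smooth domain, and let $P$ be associated with a smooth
strongly convex pair on $\overline D$. For all $U\in H^2(D;\C^4)$ and
$\xi\in\R^3$,
\[
 \bigl\|e^{\xi\cdot x}(|U|+|\nabla U|)\bigr\|_{L^2(D)}
 \le C\|e^{\xi\cdot x}PU\|_{L^2(D)}
 +C\jxi^3\bigl\|e^{\xi\cdot x}(|U|+|\nabla U|)\bigr\|_{L^2(\partial D)} .
\]
\end{lemma}

If $V\in H^3(\R^3;\C^3)$ is supported in $\overline D$, then $U=JV$
contributes no boundary term. Since $PJV=QLV$, we obtain
\begin{equation}\label{eq:supported}
 \|e^{\xi\cdot x}V\|_{L^2(D)}\le C\jxi\,\|e^{\xi\cdot x}LV\|_{H^1(D)},
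 \qquad \xi\in\R^3 .
\end{equation}

\section{Functionals and jets of elastic solutions}\label{sec:local}

In this section $(\lambda,\mu)$ is a smooth strongly convex pair on $\R^3$,
$B$ is an open ball, and
\begin{equation}\label{eq:S}
 \cS=\{u\in C^\infty(\overline B;\C^3):Lu=0\}.
\end{equation}

\subsection{The locality theorem}

We first describe the sources that annihilate all solutions.

\begin{lemma}\label{lem:annihilator}
Let $g$ be either a field in $L^2(B;\C^3)$, extended by zero, or a
$\C^3$-valued distribution supported at a point of $B$. If
$\langle g,u\rangle=0$ for all $u\in\cS$, then $g=LV$ in $\R^3$ for some
distribution $V$ supported in $\overline B$.
\end{lemma}

\begin{proof}
For $f\in C^\infty(\R^3;\C^3)$, let $Gf$ solve $LGf=f$ in $B$ with zero
boundary values. By \ref{E1}, the formula
$\langle V,f\rangle=\langle g,Gf\rangle$ defines a distribution supported
in $\overline B$. For every test field $\varphi$ on $\R^3$ we have
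$GL\varphi-\varphi|_{\overline B}\in\cS$. Hence
$\langle V,L\varphi\rangle=\langle g,\varphi\rangle$.
\end{proof}

\begin{theorem}\label{thm:local}
For each integer $N_0\ge0$ there is an integer $k\ge2$ with the following
property. Let $x_0\in B$, and let $\ell:\cS\to\C$ be a linear functional
such that
\begin{equation}\label{eq:hyp}
 |\ell(u)|\le C\jxi^{N_0}\|e^{\xi\cdot(x-x_0)}u\|_{H^{-1}(B)}
 \qquad\text{for all }u\in\cS,\ \xi\in\R^3 .
\end{equation}
Then $\ell(u)=0$ for every $u\in\cS$ with $j^k_{x_0}u=0$.
\end{theorem}

\begin{proof}
Translate so that $x_0=0$. The exponents $N$ in this proof depend only on
$N_0$.

\emph{Step 1: one density for each weight.}
By \eqref{eq:hyp} and the Hahn--Banach theorem, for each $\xi$ there is
$g_\xi\in H^1_0(B;\C^3)$ with
\begin{equation}\label{eq:g}
 \ell(u)=\langle g_\xi,u\rangle\quad(u\in\cS),\qquad
 \|e^{-\xi\cdot x}g_\xi\|_{H^1(B)}\le C\jxi^{N_0}.
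\end{equation}
Lemma~\ref{lem:annihilator} gives $V_\xi$, supported in $\overline B$, with
\[
 LV_\xi=g_\xi-g_0\quad\text{in }\R^3 .
\]
The right side lies in $H^1(\R^3)$, so $V_\xi\in H^3(\R^3)$ by \ref{E2}.

\emph{Step 2: comparison of two weights.}
Suppose that $|\xi-\eta|\le1$. The weights $e^{-\xi\cdot x}$ and
$e^{-\eta\cdot x}$ differ by a factor bounded in $C^1(\overline B)$. Thus
\eqref{eq:supported}, with $-\xi$ in place of $\xi$, and \eqref{eq:g} give
\begin{equation}\label{eq:unit}
 \|e^{-\xi\cdot x}(V_\xi-V_\eta)\|_{L^2(B)}
 \le C\jxi\|e^{-\xi\cdot x}(g_\xi-g_\eta)\|_{H^1(B)}\le C\jxi^{N}.
\end{equation}
Now let $\xi,\eta$ be arbitrary, let $s\ge0$, and put
$Z=\{x\in B:\xi\cdot x\le-s,\ \eta\cdot x\le-s\}$. Every $\zeta$ on the
segment from $\xi$ to $\eta$ satisfies $e^{-\zeta\cdot x}\ge e^s$ on $Z$.
Cut the segment into at most $1+|\xi-\eta|$ pieces of length at most one,
and apply \eqref{eq:unit} to each piece. This gives
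\begin{equation}\label{eq:chain}
 \|V_\xi-V_\eta\|_{L^2(Z)}\le C(1+|\xi|+|\eta|)^{N}e^{-s}.
\end{equation}

\emph{Step 3: patching.}
Let $\omega_1,\dots,\omega_6$ be the vectors $\pm e_1,\pm e_2,\pm e_3$.
Choose a smooth $\phi:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$
on $[-1,\infty)$. For $t\ge1$, put $\phi_j(x)=\phi(t\,\omega_j\cdot x)$ and
\[
 \chi_0=\prod_{i=1}^6(1-\phi_i),\quad \xi_0=0;\qquad
 \chi_j=\phi_j\prod_{1\le i<j}(1-\phi_i),\quad \xi_j=t^2\omega_j
 \quad(1\le j\le6).
\]
Then $\sum_{j=0}^6\chi_j=1$ and
$|\partial^\alpha\chi_j|\le C_\alpha t^{|\alpha|}$. Moreover,
\begin{equation}\label{eq:supports}
 |x|\le4/t\ \text{ on }\supp\chi_0,\qquad
 \xi_j\cdot x\le-t\ \text{ on }\supp\chi_j\quad(1\le j\le6).
\end{equation}

Fix $u\in\cS$. Insert $g_0=g_{\xi_j}-LV_{\xi_j}$ in the $j$-th term of
$\ell(u)=\sum_j\langle g_0,\chi_ju\rangle$ and integrate by parts. There
are no boundary terms, because $V_{\xi_j}\in H^3(\R^3)$ is supported in
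$\overline B$. We obtain
\[
 \ell(u)=\sum_j\langle g_{\xi_j},\chi_ju\rangle
        -\sum_j\langle V_{\xi_j},L(\chi_ju)\rangle .
\]
Since $\sum_i\chi_i=1$ and $\sum_jL(\chi_ju)=Lu=0$, this can be written as
\begin{equation}\label{eq:key}
 \ell(u)=\sum_{j=0}^6\langle g_{\xi_j},\chi_ju\rangle
 +\sum_{i,j=0}^6\bigl\langle V_{\xi_i}-V_{\xi_j},\,
                       \chi_iL(\chi_ju)\bigr\rangle .
\end{equation}

Suppose that $j_0^ku=0$; the implied constants below may depend on $u$.
The terms of \eqref{eq:key} in which no index is zero are $O(t^Ne^{-t})$,
by \eqref{eq:g}, \eqref{eq:supports}, and \eqref{eq:chain} with $s=t$. In
the remaining terms the integrand is supported in $|x|\le4/t$. There
$\partial^\alpha u=O(t^{|\alpha|-k-1})$ for $|\alpha|\le2$, so both
$\chi_0u$ and $\chi_iL(\chi_ju)$ are $O(t^{1-k})$. On
$\supp\chi_i\cap\supp\chi_j$ we may still use \eqref{eq:chain} with $s=0$.
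Altogether,
\[
 \ell(u)=O(t^Ne^{-t})+O(t^{N+1-k}),
\]
with $N$ independent of $k$. Take $k=N+2$ and let $t\to\infty$.
\end{proof}

\subsection{Solutions with prescribed jets}

The equation is the only constraint on the jet of a solution at a point.

\begin{lemma}\label{lem:jets}
For $k\ge2$ and $x_0\in B$,
\[
 \{j^k_{x_0}u:u\in\cS\}
 =\{j^k_{x_0}v:v\in C^\infty(B;\C^3),\ j^{k-2}_{x_0}(Lv)=0\}.
\]
The dimension of this space does not depend on $x_0$.
\end{lemma}

\begin{proof}
The dual of the space of $k$-jets at $x_0$ is the space $\cD^k$ of
$\C^3$-valued distributions of order at most $k$ supported at $x_0$. Every
distribution supported at $x_0$ has the form $q(\partial)\delta_{x_0}$ with
$q$ a polynomial. Applying $L$ multiplies the leading part of $q$ by
$L^0(x_0,\cdot)$, and so raises the order of a nonzero distribution of this
kind by exactly two. In particular, $\dim L\cD^{k-2}$ does not depend on
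$x_0$. Both assertions follow once we show that $L\cD^{k-2}$ is the
annihilator of $\cS$ in $\cD^k$.

Clearly $L\cD^{k-2}$ annihilates $\cS$. Conversely, let $g\in\cD^k$
annihilate $\cS$, and write $g=LV$ as in Lemma~\ref{lem:annihilator}. By
\ref{E2}, $V$ is smooth away from $x_0$. Given $\delta>0$, take a smooth
$\chi$ equal to $0$ near $x_0$ and to $1$ for $|x-x_0|\ge\delta$. Then
$L(\chi V)$ is supported in $|x-x_0|\le\delta$, and \eqref{eq:supported}
gives
\[
 \|e^{\xi\cdot(x-x_0)}\chi V\|_{L^2(B)}\le C_\delta\jxi^2e^{\delta|\xi|}.
\]
Letting $\xi\to\infty$ along each ray shows that $V=0$ for
$|x-x_0|>\delta$. Hence $V$ is supported at $x_0$, and comparison of orders
gives $V\in\cD^{k-2}$.
\end{proof}

The following solutions will be used to read off principal symbols.

\begin{corollary}\label{cor:test}
Let $x_0\in B$, let $\theta$ be null, let $a\in E_\theta$, and let $p\ge1$
be an integer. There is $u\in\cS$ with
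\begin{equation}\label{eq:test}
 Ju=\bigl(\theta\cdot(x-x_0)\bigr)^pa+O(|x-x_0|^{p+1}).
\end{equation}
\end{corollary}

\begin{proof}
Put $z=\theta\cdot(x-x_0)$ and
\[
 v=z^pa'+z^p\bar z\,b+z^{p+1}c,\qquad
 b=-\frac{(A(x_0,\theta)a)'}{2|\theta|^2},
\]
where $c\in\C^3$ is chosen so that
$\bar\theta\cdot b+(p+1)\,\theta\cdot c=a_4$.
Proposition~\ref{prop:reduction} gives $\theta\cdot b=0$. Together with
$\theta\cdot a'=0$, this yields $\Div v=a_4z^p$. By \eqref{eq:expand} and
\eqref{eq:A},
\[
 \mu^{-1}Lv=pz^{p-1}\bigl(2|\theta|^2b+(A(x_0,\theta)a)'\bigr)
 +O(|x-x_0|^p)=O(|x-x_0|^p).
\]
Lemma~\ref{lem:jets} with $k=p+1$ provides $u\in\cS$ with
$j^{p+1}_{x_0}u=j^{p+1}_{x_0}v$, and \eqref{eq:test} follows.
\end{proof}

\section{The transfer map as a differential operator}\label{sec:transfer}

From now on the hypotheses of Theorem~\ref{thm:main} are in force, and a
subscript $1$ or $2$ on an operator or coefficient indicates the medium.
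Extend the first pair to a smooth strongly convex pair on $\R^3$. To do
so, extend it to a neighborhood of $\overline\Omega$ and interpolate with
the constant pair $(0,1)$ by a cutoff; the inequalities \eqref{eq:convex}
define an open convex set. The second pair is not extended.

Fix a ball $B\Supset\Omega$, and let $\cS$ be the space \eqref{eq:S} for
$L_1$. For $u\in\cS$, define $Tu\in C^\infty(\overline\Omega;\C^3)$ by
\[
 L_2Tu=0\ \text{ in }\Omega,\qquad Tu=u\ \text{ on }\partial\Omega .
\]

\subsection{Boundary relations and weighted bounds}

Lemma~\ref{lem:mu} in Appendix~\ref{app:mu} gives
\begin{equation}\label{eq:mu}
 \mu_1=\mu_2\quad\text{on }\partial\Omega .
\end{equation}
This is the only boundary determination that we need.

\begin{lemma}\label{lem:boundary}
For $u\in\cS$ and $x\in\partial\Omega$,
\begin{equation}\label{eq:boundary}
 |JTu(x)|\le C|Ju(x)|,\qquad |j^2_xTu|\le C|j^2_xu| .
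\end{equation}
\end{lemma}

\begin{proof}
The field $w=Tu-u$ vanishes on $\partial\Omega$, so
$\nabla w=(\partial_\nu w)\nu^T$ there. Equality of the DN maps means that
$\sigma_2(Tu)\nu=\sigma_1(u)\nu$. With \eqref{eq:mu}, this becomes
\[
 L_2^0(x,\nu)\,\partial_\nu w=\sigma_2(w)\nu
 =(\lambda_1-\lambda_2)(\Div u)\,\nu .
\]
The invertible matrix $L_2^0(x,\nu)$ maps $\nu$ to $(\lambda_2+2\mu_2)\nu$.
Therefore
\[
 \nabla Tu=\nabla u
 +\frac{\lambda_1-\lambda_2}{\lambda_2+2\mu_2}(\Div u)\,\nu\nu^T
 \quad\text{on }\partial\Omega .
\]
Taking the matrix trace gives the first bound. Tangential differentiation
controls all second derivatives of $Tu$ except the purely normal one. That
derivative is controlled by the equation $L_2Tu=0$, in which its
coefficient is $L_2^0(x,\nu)$.
\end{proof}

\begin{proposition}\label{prop:bound}
There is $N_0$ such that, for all $u\in\cS$ and $\xi\in\R^3$,
\[
 \sup_{\overline\Omega}|e^{\xi\cdot x}Tu|
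 \le C\jxi^{N_0}\|e^{\xi\cdot x}u\|_{H^{-1}(B)} .
\]
\end{proposition}

\begin{proof}
Put $U=JTu$ and $v=e^{\xi\cdot x}u$. Since $P_2U=0$,
\[
 |\Delta(e^{\xi\cdot x}U)|\le C\jxi^2e^{\xi\cdot x}(|U|+|\nabla U|).
\]
Apply \ref{E3}, then Lemma~\ref{lem:carleman} on $\Omega$, and then
\eqref{eq:boundary}. The result is
\[
 \sup_{\overline\Omega}|e^{\xi\cdot x}U|
 \le C\jxi^N\sup_{\partial\Omega}e^{\xi\cdot x}(|U|+|\nabla U|)
 \le C\jxi^{N+2}\|v\|_{C^2(\overline\Omega)} .
\]
By Sobolev embedding, the last norm is bounded by the $H^4$ norm of $v$ on
a ball $B_0$ with $\Omega\Subset B_0\Subset B$. The equation
$L_1(e^{-\xi\cdot x}v)=0$ expresses $L_1v$ as a first-order operator
applied to $v$, with coefficients that are smooth in $x$ and polynomial of
degree at most two in $\xi$. Hence \ref{E2} gives
\[
 \|v\|_{H^{s+1}(B')}\le C\jxi^2\|v\|_{H^s(B'')},
 \qquad B'\Subset B''\subset B .
\]
Use this for $s=3,2,1,0,-1$ on balls increasing from $B_0$ to $B$.
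\end{proof}

\subsection{The differential representation}

\begin{theorem}\label{thm:differential}
There is a $4\times4$ differential operator
$R=\sum_{|\alpha|\le m}R_\alpha(x)\partial^\alpha$, with coefficients
smooth on $\overline\Omega$, such that
\begin{equation}\label{eq:R}
 JTu=RJu\quad\text{on }\overline\Omega\qquad\text{for all }u\in\cS .
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:bound}, each component of $u\mapsto Tu(x_0)$
satisfies \eqref{eq:hyp}, with the same $N_0$ for all
$x_0\in\overline\Omega$. Theorem~\ref{thm:local} therefore gives a single
$k$ such that $j^k_xu=0$ implies $Tu(x)=0$, for all $u\in\cS$ and
$x\in\overline\Omega$.

Given $x_0\in\overline\Omega$, choose $u^1,\dots,u^n\in\cS$ whose $k$-jets
at $x_0$ form a basis of $j^k_{x_0}\cS$. Let $\Phi(x)$ be the matrix with
columns $j^k_xu^i$. For $x$ near $x_0$ these columns remain independent,
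and they span $j^k_x\cS$ because its dimension is constant
(Lemma~\ref{lem:jets}). Fix such an $x\in\overline\Omega$ and let
$u\in\cS$. If $c=(\Phi^*\Phi)^{-1}\Phi^*j^k_xu$, then $u-\sum_ic_iu^i$ has
zero $k$-jet at $x$. Consequently
\[
 Tu(x)=\bigl(Tu^1(x),\dots,Tu^n(x)\bigr)
       \bigl(\Phi(x)^*\Phi(x)\bigr)^{-1}\Phi(x)^*\,j^k_xu .
\]
A partition of unity combines these formulas into one differential operator
with smooth coefficients on $\overline\Omega$. Composing it with $J$ gives
\eqref{eq:R}, since $u$ consists of the first three components of $Ju$.
\end{proof}

\section{Rigidity of the transfer map}\label{sec:rigidity}

The operator $R$ in \eqref{eq:R} is not unique, because $U=Ju$ satisfies
\begin{equation}\label{eq:relations}
 \Div U'-U_4=0,\qquad P_1U=0 .
\end{equation}
We use these two relations to lower its order to zero.

\subsection{The principal symbol on null vectors}

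\begin{lemma}\label{lem:symbol}
Let $R$ have order at most $m$ and satisfy \eqref{eq:R}. Put
$r(x,\xi)=\sum_{|\alpha|=m}R_\alpha(x)\xi^\alpha$. For every null vector
$\theta$ and every $a\in E_\theta$,
\begin{equation}\label{eq:transport}
 \bigl(2\theta\cdot\nabla_xr(x,\theta)+A_2(x,\theta)r(x,\theta)
        -r(x,\theta)A_1(x,\theta)\bigr)a=0\quad\text{in }\Omega .
\end{equation}
If $m\ge1$, then moreover $r(x,\theta)a=0$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
The operator $P_2R-RP_1$ annihilates $Ju$ for all $u\in\cS$. It has order
at most $m+1$, and its symbol of that order is
$2\xi\cdot\nabla_xr+A_2r-rA_1$. Apply it at $x_0\in\Omega$ to the solution
\eqref{eq:test} with $p=m+1$. The result is $(m+1)!$ times the left side of
\eqref{eq:transport} at $x_0$, which proves that identity.

Let $m\ge1$, and let $Y(x):E_\theta\to\C^4$ be the restriction of
$r(x,\theta)$. For $x_0\in\partial\Omega$, take the solution
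\eqref{eq:test} with $p=m$. It has $Ju(x_0)=0$, so \eqref{eq:boundary}
gives $m!\,r(x_0,\theta)a=JTu(x_0)=0$. Thus $Y=0$ on $\partial\Omega$.
Since $A_1(x,\theta)$ preserves $E_\theta$, identity \eqref{eq:transport}
gives $|\theta\cdot\nabla Y|\le C|Y|$.

The real and imaginary parts of $\theta$ are orthogonal and of equal
length. In suitable orthonormal coordinates, the last inequality therefore
reads $|(\partial_1+i\partial_2)Y|\le C|Y|$. For $M>0$, the matrix
$v=e^{Mx_1^2/2}Y$ has entries in $H^1_0(\Omega)$. With norms in
$L^2(\Omega)$,
\[
 C^2\|v\|^2\ge\|\partial_1v+(i\partial_2-Mx_1)v\|^2
 =\|\partial_1v\|^2+\|(i\partial_2-Mx_1)v\|^2+M\|v\|^2 .
\]
The equality is an integration by parts for $v\in C_c^\infty(\Omega)$, and
it extends to $H^1_0(\Omega)$ by density. Taking $M>C^2$ gives $Y=0$.
\end{proof}

A symbol that vanishes in this way is a combination of the symbols of the
relations \eqref{eq:relations}.

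\begin{lemma}\label{lem:division}
Let $\rho=(\rho_1,\dots,\rho_4)$ be a row of homogeneous polynomials of
degree $m\ge1$ on $\C^3$. Suppose that $\rho(\theta)a=0$ for all null
$\theta$ and all $a\in E_\theta$. Then
\[
 \rho(\xi)=q(\xi)\,(\xi_1,\xi_2,\xi_3,0)+(\xi\cdot\xi)\,s(\xi),
\]
where the scalar $q$ and the row $s$ are homogeneous polynomials of degrees
$m-1$ and $m-2$, with $s=0$ if $m=1$. They can be chosen to depend linearly
on $\rho$.
\end{lemma}

\begin{proof}
Call a polynomial \emph{reduced} if its degree in $\xi_3$ is at most one.
Division by $\xi\cdot\xi$ leaves a reduced remainder and respects
homogeneity, so we may assume that $\rho$ is reduced. A reduced polynomial
that vanishes at all null vectors is zero: whenever
$\xi_1^2+\xi_2^2\ne0$, it has two distinct roots in $\xi_3$.

The choice $a=(0,0,0,1)$ now gives $\rho_4=0$. The choice
$a=(\theta_2,-\theta_1,0,0)$ gives $\xi_2\rho_1=\xi_1\rho_2$, whence
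$\rho_1=\xi_1q$ and $\rho_2=\xi_2q$ for a polynomial $q$. Finally,
$a=(\theta_3,0,-\theta_1,0)$ shows that $\xi_1(\xi_3q-\rho_3)$ vanishes at
all null vectors. If $h$ is the remainder of $\xi_3q-\rho_3$, then the
reduced polynomial $\xi_1h$ is zero. Hence $\xi\cdot\xi$ divides
$\xi_3q-\rho_3$, which proves the decomposition. For the last assertion,
choose a linear right inverse of the map $(q,s)\mapsto\rho$ on its
finite-dimensional range.
\end{proof}

\subsection{Reduction to the identity}

\begin{theorem}\label{thm:identity}
For every $u\in\cS$, one has $Tu=u$ in $\Omega$.
\end{theorem}

\begin{proof}
Among the operators satisfying \eqref{eq:R}, choose $R$ of least order $m$.
Suppose that $m\ge1$. By Lemma~\ref{lem:symbol}, we may apply
Lemma~\ref{lem:division} to each row of $r(x,\cdot)$. This gives
\[
 r(x,\xi)=q(x,\xi)\,(\xi_1,\xi_2,\xi_3,0)+(\xi\cdot\xi)\,s(x,\xi),
\]
with a column $q$ and a matrix $s$ that are smooth in
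$x\in\overline\Omega$. The operator
\[
 U\longmapsto RU-q(x,\partial)(\Div U'-U_4)-s(x,\partial)P_1U
\]
has order at most $m-1$, and by \eqref{eq:relations} it also satisfies
\eqref{eq:R}. This contradicts the choice of $R$. Hence $R$ is
multiplication by a matrix $R(x)$.

A constant displacement $c$ solves both elastic equations, so $Tc=c$ and
$R(x)(c,0)=(c,0)$. Writing $(b,b_4)$ for the last column of $R$, we obtain
\[
 Tu=u+b\,d,\qquad \Div Tu=b_4\,d,\qquad\text{where } d=\Div u .
\]
Comparing the divergence of the first identity with the second yields
\[
 b\cdot\nabla d=(b_4-1-\Div b)\,d .
\]
Let $x_0\in\Omega$ and let $\theta$ be null. Corollary~\ref{cor:test}, with
$p=1$ and $a=(0,0,0,1)$, provides $u\in\cS$ with $d(x_0)=0$ and
$\nabla d(x_0)=\theta$. Thus $b(x_0)\cdot\theta=0$ for every null $\theta$,
and so $b=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

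\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:identity}, the operator $R=I_4$ satisfies \eqref{eq:R}.
Identity \eqref{eq:transport} with $m=0$ then says that $A_1(x,\theta)$ and
$A_2(x,\theta)$ agree on $E_\theta$. In \eqref{eq:A}, take first
$(a',a_4)=(0,1)$ and then $(a',a_4)=(\theta,0)$. We find
\[
 \gamma_1=\gamma_2,\qquad \theta\cdot\beta_1=\theta\cdot\beta_2
 \quad\text{for every null vector }\theta .
\]
The second relation gives $\nabla\log(\mu_1/\mu_2)=0$. Since $\Omega$ is
connected, \eqref{eq:mu} implies $\mu_1=\mu_2$ in $\Omega$. Finally,
$\lambda_j=(\gamma_j-1)\mu_j$ gives $\lambda_1=\lambda_2$.
\end{proof}

\appendix

\section{The Carleman estimate}\label{app:carleman}

\begin{proof}[Proof of Lemma~\ref{lem:carleman}]
By density, and because $P$ has real coefficients, we may assume that $U$
is smooth and real. We use only the bound
$|(P-\Delta)U|\le C_0(|U|+|\nabla U|)$. It is invariant under rotations, so
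we may take $\xi=\tau e_1$ with $\tau\ge0$. It suffices to treat $\tau$
above a fixed threshold, since the weights for bounded $\tau$ are mutually
comparable on $\overline D$.

Put $M=16C_0^2+8$, $\psi=\tau x_1+Mx_1^2/2$, and $\psi'=\tau+Mx_1$. Let
$\tau\ge1$ be so large that $\psi'\ge\sqrt M$ on $D$. For $v=e^\psi U$,
\[
 e^\psi\Delta U=Sv-Kv,\qquad
 Sv=\Delta v+(\psi')^2v,\qquad Kv=2\psi'\partial_1v+Mv .
\]
Norms and inner products are those of $L^2(D)$. Let $\mathfrak b$ denote a
constant multiple of $\tau^3\int_{\partial D}(|v|^2+|\nabla v|^2)$, and
write $\equiv$ for equality up to an error bounded by $\mathfrak b$.
Integration by parts gives
\begin{gather*}
 -4(\Delta v,\psi'\partial_1v)\equiv4M\|\partial_1v\|^2-2M\|\nabla v\|^2,
 \qquad -(\Delta v,v)\equiv\|\nabla v\|^2,\\
 -4\bigl((\psi')^3v,\partial_1v\bigr)\equiv6M\|\psi'v\|^2 .
\end{gather*}
It follows that
\[
 -2(Sv,Kv)\equiv4M\bigl(\|\partial_1v\|^2+\|\psi'v\|^2\bigr),\qquad
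 \|\nabla v\|^2\equiv\|\psi'v\|^2-(Sv,v).
\]
Since $\psi'\ge\sqrt M$, we also have
$M|(Sv,v)|\le\|Sv\|^2+M\|\psi'v\|^2$. Hence
\[
 M\bigl(\|\nabla v\|^2+\|\psi'v\|^2\bigr)
 \le\|Sv\|^2+3M\|\psi'v\|^2+\mathfrak b
 \le\|e^\psi\Delta U\|^2+\mathfrak b .
\]
Set $X=\|e^\psi(|U|+|\nabla U|)\|$. Pointwise,
$e^\psi(|U|+|\nabla U|)\le2(|\nabla v|+\psi'|v|)$, and so
\[
 \tfrac M8X^2\le\|e^\psi\Delta U\|^2+\mathfrak b
 \le2\|e^\psi PU\|^2+2C_0^2X^2+\mathfrak b .
\]
By the choice of $M$, this says that
$X^2\le2\|e^\psi PU\|^2+\mathfrak b$. The factor $e^{Mx_1^2/2}$ is bounded
above and below on $\overline D$, uniformly in the direction of $\xi$, and
\[
 \mathfrak b\le C\tau^5
 \bigl\|e^{\xi\cdot x}(|U|+|\nabla U|)\bigr\|^2_{L^2(\partial D)} .
\]
The lemma follows.
\end{proof}

\section{The shear modulus on the boundary}\label{app:mu}

Divergence-free fields with a pole just outside $\Omega$ separate $\mu$
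from $\lambda$.

\begin{lemma}\label{lem:mu}
Let $(\lambda,\mu)$ be smooth and satisfy \eqref{eq:convex}, and let
$x_0\in\partial\Omega$. For $y\notin\overline\Omega$, put
$v_y(x)=\nabla_x|x-y|^{-1}$. Then
\[
 2\mu(x_0)=\lim_{y\to x_0}
 \frac{\langle\Lambda_{\lambda,\mu}v_y,v_y\rangle_{\partial\Omega}}
      {\|\eps(v_y)\|^2_{L^2(\Omega)}} .
\]
\end{lemma}

\begin{proof}
Write $v=v_y$, and take norms in $L^2(\Omega)$. We have $\Div v=0$,
$\Div\eps(v)=0$, and $|\eps(v)|^2=6|x-y|^{-6}$. As $y\to x_0$, the integral
of $|\eps(v)|^2$ over $\Omega$ tends to infinity, while it stays bounded
outside each neighborhood of $x_0$. Thus
\begin{equation}\label{eq:concentration}
 \|(\mu-\mu(x_0))\eps(v)\|=o(\|\eps(v)\|).
\end{equation}

Let $\cE(u,w)=\int_\Omega\bigl(\lambda\Div u\Div w
+2\mu\,\eps(u):\eps(w)\bigr)dx$. By \eqref{eq:convex}, there is $c>0$ with
$\cE(w,w)\ge c\|\eps(w)\|^2$ for real $w$. Let $u$ solve $Lu=0$ with $u=v$
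on $\partial\Omega$, and put $w=v-u\in H^1_0(\Omega;\R^3)$. Then
$\cE(u,w)=0$ and $\int_\Omega\eps(v):\eps(w)\,dx=0$, so
\[
 \cE(w,w)=\cE(v,w)=2\int_\Omega(\mu-\mu(x_0))\,\eps(v):\eps(w)\,dx .
\]
The Cauchy--Schwarz inequality and \eqref{eq:concentration} give
$\cE(w,w)=o(\|\eps(v)\|^2)$. Using \eqref{eq:concentration} once more, we
conclude that
\[
 \langle\Lambda_{\lambda,\mu}v,v\rangle_{\partial\Omega}
 =\cE(u,u)=\cE(v,v)-\cE(w,w)
 =\bigl(2\mu(x_0)+o(1)\bigr)\|\eps(v)\|^2 .\qedhere
\]
\end{proof}

\end{document}
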